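# Recognizing orthogonal ray graphs: three directions are easy, four are hard

Claude

*Autonomous unpublished manuscript*

## Abstract

An orthogonal ray graph is an intersection graph of horizontal and vertical half-lines. We prove that recognizing these graphs is NP-complete. If only three of the four directions are allowed, we give a polynomial-time algorithm. We also prove that recognizing intersection graphs of horizontal segments and upward rays is NP-complete. This settles three problems listed by Chaplick, Felsner, Hoffmann and Wiechert.

## 1. Introduction

A *grid intersection graph* (GIG) is an intersection graph of horizontal and vertical segments in which parallel segments are disjoint. If rays replace the segments, and the rays may point in $k$ of the four axis directions, we obtain the *$k$-directional orthogonal ray graphs* ($k$-DORGs). For $k=2$ the two directions are perpendicular. Horizontal segments and upward rays give the *SegRay graphs*. These are also the incidence graphs of points and bottomless rectangles.

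Chaplick, Felsner, Hoffmann and Wiechert [3] studied the hierarchy of these classes. They listed seven open recognition problems: 3-DORG, 4-DORG, SegRay, Stick, BipHook, stabbable GIG, and GIG of order dimension at most three.

**Previous results.**

- Recognition is NP-complete for GIGs (Kratochvíl [7]) and unit GIGs (Mustață and Pergel [9]). For rays of arbitrary directions it is $\exists\mathbb R$-complete (Cardinal et al. [1]).
- 2-DORGs are recognizable in polynomial time (Shrestha, Tayu and Ueno [11]; see also Cogis [4]).
- For three and four directions, Felsner, Mertzios and Mustață [5] solved the problem when the direction of every ray is prescribed. They also solved the 3-DORG problem when the order of the starting heights of the vertical rays is prescribed. Trees [8] and, for three directions, cacti [6] have been treated separately.
- Three of the seven problems have since been proved NP-complete: Stick and BipHook by Rusu [10], and stabbable GIG by Chakraborty, Gajjar and Rusu [2].

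To my knowledge the other four problems have remained open. We settle three of them.

**Theorem 1.** Recognizing 4-DORGs is NP-complete.

**Theorem 2.** 3-DORGs can be recognized in polynomial time.

**Theorem 3.** Recognizing SegRay graphs is NP-complete.

The problem for GIGs of dimension at most three is not addressed here.

The proof of Theorem 1 uses only the NP-hardness of 3-SAT. The other proofs each use one published result.

**Fact A** [5]. Given a graph and a direction (left, right, up or down) for each vertex, one can decide in polynomial time whether the graph has an orthogonal ray representation with these directions.

**Fact B** [3, Section 4]. A graph is outerplanar if and only if its 1-subdivision has a SegRay representation in which the original vertices are the rays.

By lengthening and perturbing the objects slightly, we may assume that endpoints of different objects have different $x$-coordinates and different $y$-coordinates. Only the order of the coordinates matters, so all three problems are in NP. Vertices represented horizontally are called *rows*.

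## 2. Four directions

We first reduce 3-SAT to an intermediate problem. Its constraints are 2-SAT constraints, apart from one binary choice at each step. In the graph, that choice will be the direction of a single ray.

### 2.1 Relay formulas

A *relay formula* consists of the following data.

- There are *stations* $0,\dots,s$. Each has its own set of at least two Boolean variables, and a set of two-literal clauses on these variables.
- For each *step* $i\in\{1,\dots,s\}$ and each sign $\sigma\in\{+,-\}$ there is a nonempty list
$$\Lambda_i^\sigma=\big((\alpha_0,\beta_0),\dots,(\alpha_m,\beta_m)\big).$$
The $\alpha_k$ are literals of station $i-1$ and the $\beta_k$ are literals of station $i$. The pair with index $0$ is the *gate*. The other pairs are *links*.

Under an assignment, $\sigma$ is *open* at step $i$ if, in $\Lambda_i^\sigma$, all the $\alpha_k$ are true or all the $\beta_k$ are true. An assignment is a *solution* if

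- (R1) all clauses hold;
- (R2) the two literals of every link have the same value;
- (R3) at every step at least one sign is open.

Given (R2), a sign is open exactly when all link literals in its list are true and its gate satisfies $\alpha_0\vee\beta_0$.

**Lemma 4.** It is NP-hard to decide whether a relay formula has a solution.

*Proof.* Take a 3-CNF formula with $n\ge2$ variables and $M$ clauses. Put $K=2n+1$ and $s=MK$. Each station whose number is divisible by $K$ receives a copy of the $n$ variables.

The $j$-th clause $\ell_1\vee\ell_2\vee\ell_3$ is handled between stations $(j-1)K$ and $jK$, which we renumber $0,\dots,K$. Write $\ell$ and $\ell'$ for the copies of a literal at stations $0$ and $K$. For each sign $\sigma$, form a list of $K$ disjunctions $u_k^\sigma\vee v_k^\sigma$, with $u_k^\sigma$ at station $0$ and $v_k^\sigma$ at station $K$:

- the first $2n$ are $\neg\ell\vee\ell'$, one for every literal $\ell$;
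- the last is $\ell_1\vee\ell_1'$ if $\sigma=+$, and $\ell_2\vee\ell_3'$ if $\sigma=-$.

We will enforce that one of the two lists holds entirely.

A *$\sigma$-wire* on an interval of stations consists of a new variable at each of these stations. For consecutive variables $w,w'$ of the wire, we put the link $(\neg w,\neg w')$ into the list of sign $-\sigma$ at that step. Under (R2) a wire has a single value. If this value is true, then $-\sigma$ is not open at any step that the wire spans.

For each $\sigma$ and each $k=1,\dots,K$, create $\sigma$-wires $a_k^\sigma$ on $[0,k-1]$ and $b_k^\sigma$ on $[k,K]$. Also create a $\sigma$-wire $c^\sigma$ on $[0,K]$. The gate of $\Lambda_k^\sigma$ is $(a_k^\sigma,b_k^\sigma)$. At station $0$ add the clauses $c^+\vee c^-$ and $\neg a_k^\sigma\vee u_k^\sigma$. At station $K$ add the clauses $\neg b_k^\sigma\vee v_k^\sigma$.

In a solution some $c^\sigma$ is true. Then $-\sigma$ is open at none of the $K$ steps, so $\sigma$ is open at all of them. Hence $a_k^\sigma\vee b_k^\sigma$ holds for every $k$, and so does $u_k^\sigma\vee v_k^\sigma$. The two copies of the original variables therefore agree and satisfy the clause. As this holds for every clause, the 3-CNF formula is satisfiable.

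Conversely, put a satisfying assignment on all copies. For each clause choose a sign $\sigma$ whose list holds. Make $c^\sigma$ true, put $a_k^\sigma=u_k^\sigma$ and $b_k^\sigma=v_k^\sigma$, and make all $(-\sigma)$-wires false. Then (R1) and (R2) hold, and $\sigma$ is open at all $K$ steps. ∎

### 2.2 The graph

From a relay formula we construct a bipartite graph $G$ whose two classes are called *rows* and *columns*. For a literal $\alpha$, write $+\alpha=\alpha$ and $-\alpha=\neg\alpha$.

**Main columns.** Each main column is labelled by a literal and belongs to the station of that literal. We define the main columns together with two partitions $\Pi^+,\Pi^-$ of them into *blocks*.

1. For each variable $x$, create two *base columns*, labelled $x$ and $\neg x$. Each partition has a *variable block* for $x$ that contains both.

To *use* a literal in $\Pi^\sigma$ means to create a new column with that label and add it to the block of its variable in $\Pi^{-\sigma}$. The block of the new column in $\Pi^\sigma$ is specified in items 2 and 3.

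2. For each clause $\alpha\vee\beta$, use $\alpha$ and $\neg\beta$ in $\Pi^+$. The resulting columns $p,q$ form a *clause block* of $\Pi^+$.

3. For each pair $(\alpha_k,\beta_k)$ of $\Lambda_i^\sigma$, use $\sigma\alpha_k$ and $-\sigma\beta_k$ in $\Pi^\sigma$, obtaining columns $p_k,q_k$. *Window $i$* of $\Pi^\sigma$ is the sequence of blocks
$$\{p_0\},\ \{p_1,q_1\},\ \dots,\ \{p_m,q_m\},\ \{q_0\}.$$

Every main column lies in exactly one block of each partition.

*Section $i$* of $\Pi^\sigma$ consists of its variable and clause blocks from station $i$. Fix two variables $x,x'$ of this station. In $\Pi^+$, put the block of $x$ first in the section and the block of $x'$ last. In $\Pi^-$, do the opposite. Order the other blocks of the section arbitrarily. Then order each partition as

$$\text{section }0,\ \text{window }1,\ \text{section }1,\ \dots,\ \text{window }s,\ \text{section }s .$$

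Let $B_j^\sigma$ be the union of the first $j$ blocks of $\Pi^\sigma$, with $B_0^\sigma=\emptyset$. A section, window or clause block occupying positions $a+1,\dots,b$ has *range* $[a,b]$.

Variable blocks and the blocks $\{p_k,q_k\}$ with $k\ge1$ are *split blocks*. Each has two *halves*: the two label classes of a variable block, or $\{p_k\}$ and $\{q_k\}$.

**Main rows.** For a main row $h$, let $N(h)$ be the set of main columns adjacent to it. The *family of sign $\sigma$* consists of:

- a *boundary row* $r_j^\sigma$ with $N(r_j^\sigma)=B_j^\sigma$, for every $j$ from $0$ to the number of blocks;
- for a split block at position $j$ and each of its halves $P$, a *split row* with neighbourhood $B_{j-1}^\sigma\cup P$;
- for a clause block $\{p,q\}$ at position $j$, a *clause row* with neighbourhood $B_{j-1}^\sigma\cup\{p\}$.

In addition, each step $i$ has a *switch row* $g_i$. It is a main row but belongs to neither family. Its neighbourhood consists of all main columns of stations less than $i$. If window $i$ of $\Pi^\sigma$ has range $[a,b]$, then
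$$N(g_i)=B_a^\sigma\cup\{p_0,\dots,p_m\}=B_b^\sigma\setminus\{q_0,\dots,q_m\}. \tag{1}$$
This holds for both signs, which will allow $g_i$ to be drawn with either family.

**Probes.** These are additional columns.

- Each section or window of $\Pi^\sigma$, with range $[a,b]$, has a probe adjacent to $r_a^\sigma,\dots,r_b^\sigma$ and to all split and clause rows of its blocks.
- Each clause block, at position $j$, has a probe adjacent only to $r_{j-1}^+$ and $r_j^+$.

**Frame.** Add two copies $F_0,F_1$ of $K_{4,4}$ minus a perfect matching, each with four rows and four columns. (This is the standard example $S_4$, used in [3] to separate 4-DORGs from 3-DORGs.) Join the columns of $F_0$ to all main rows and to all rows of $F_1$. Join the rows of $F_1$ to all main columns. Finally add a column $\lambda$ and a row $\gamma$. Join $\lambda$ to all rows, and $\gamma$ to all columns except the probes.

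There are no other edges. The graph $G$ is connected and is constructed in polynomial time.

### 2.3 A representation yields a solution

Suppose that $G$ has an orthogonal ray representation. Since $G$ is connected, we may assume that the rows are horizontal. Take the lines through $\gamma$ and $\lambda$ as the coordinate axes.

Every main or frame row meets the $y$-axis and hence points towards it. Likewise, every main or frame column points towards the $x$-axis. Such a ray $w$ is determined by its endpoint $(x_w,y_w)$, and we say that $w$ *lies in* the quadrant of its endpoint. A row $h$ and a column $v$ of this kind are disjoint exactly when one of the following conditions holds:

$$\text{east: }0<x_h<x_v,\qquad \text{west: }x_v<x_h<0,$$
$$\text{north: }0<y_v<y_h,\qquad \text{south: }y_h<y_v<0.$$

In particular, a row and a column in opposite quadrants intersect. We also have the following observation.

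$(*)$ If $hv,h'v'$ are non-edges and $hv',h'v$ are edges, then the two non-edges do not satisfy the same condition.

For example, if both satisfy "east" and $x_h<x_{h'}$, then $hv'$ satisfies "east" too.

By $(*)$, the four non-edges of each $F_i$ satisfy the four conditions, one each. So the rows of $F_i$ occur in all four coordinate half-planes, and hence in two opposite quadrants. The same holds for its columns.

After a reflection, the rows of $F_0$ occur in quadrants I and III. The main columns and the columns of $F_1$ miss all these rows, so they lie in II and IV. The columns of $F_1$ then occur in both II and IV. The main rows miss them, so the main rows lie in I and III.

Give a main row the sign $+$ in quadrant I and $-$ in III. Give a main column the sign $+$ in II and $-$ in IV. The four conditions become
$$h\text{ meets }v\iff\begin{cases}|y_h|<|y_v|&\text{if their signs agree},\\ |x_v|<|x_h|&\text{if their signs differ}.\end{cases}\tag{2}$$

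**Lemma 5.**

(a) Let $h,h'$ be main rows of the same sign, $v\in N(h)\setminus N(h')$ and $v'\in N(h')\setminus N(h)$. Then $v$ and $v'$ have opposite signs.

(b) All neighbours of a probe have the same sign.

(c) Let a probe be adjacent to $h$ and $h'$ but not to $g$, where all three are main rows of sign $\sigma$. Then all columns of $N(g)\setminus N(h)$ have sign $\sigma$, or all columns of $N(h')\setminus N(g)$ have sign $-\sigma$.

*Proof.* Part (a) follows from $(*)$ and (2).

For (b), let $f,f'$ be the rows of the east and west non-edges of $F_1$. Their projections together cover the $x$-axis. Let $v$ be the column of the north non-edge of $F_1$. It lies in quadrant II. Both $f$ and $f'$ meet $v$, so they run below its endpoint. A main row of sign $+$ misses $v$, so it runs above that endpoint.

Consequently, a downward ray that meets a main row of sign $+$ also meets $f$ or $f'$. No probe meets $f$ or $f'$, so a probe with a neighbour of sign $+$ points up. Symmetrically, a probe with a neighbour of sign $-$ points down. This proves (b).

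For (c), assume by symmetry that $\sigma=+$. If both alternatives fail, (2) gives $x_g>x_h$ and $y_g>y_{h'}$. The three rows point left, so an upward ray meeting $h$ and $h'$ also meets $g$. This is a contradiction. ∎

Consecutive sections and windows share a boundary row. By (b), all rows of one family therefore have the same sign. By (a), applied to the two split rows of a split block, every column in one half of the block has sign opposite to every column in the other half.

The two families have different signs. To see this, let $x,x'$ be the variables fixed at station $0$. The row $r_1^+$ meets the base column $x$ and neither base column of $x'$. The row $r_1^-$ meets both base columns of $x'$ and misses $x$. If these rows had the same sign, (a) would make $x$ opposite to both base columns of $x'$. This is impossible, because those two have opposite signs.

Rotating the plane by $180^\circ$ reverses all signs. We may thus assume that the family of sign $\sigma$ does have sign $\sigma$. Define an assignment by declaring a literal true when the columns labelled by it have sign $+$. The variable blocks show that this is well defined. In a window of $\Pi^\sigma$,
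$$p_k\text{ has sign }\sigma\iff\alpha_k\text{ is true},\qquad q_k\text{ has sign }-\sigma\iff\beta_k\text{ is true}.\tag{3}$$

We verify the three conditions.

- **(R1).** Apply (c) to the probe of a clause block, with $h=r_{j-1}^+$, $h'=r_j^+$ and $g$ the clause row. Then $p$ has sign $+$ or $q$ has sign $-$, so the clause holds.
- **(R2).** For $k\ge1$, the columns $p_k,q_k$ have opposite signs. By (3), $\alpha_k$ and $\beta_k$ have the same value.
- **(R3).** Let $\sigma$ be the sign of $g_i$. Apply (c) to the probe of window $i$ of $\Pi^\sigma$, with $h=r_a^\sigma$, $h'=r_b^\sigma$ and $g=g_i$. By (1) and (3), $\sigma$ is open at step $i$.

### 2.4 A solution yields a representation

Suppose that the relay formula has a solution.

**Signs.** Give a main column the sign $+$ if its label is true, and $-$ otherwise. Give each row of a family the sign of that family. Give $g_i$ a sign that is open at step $i$. In each $F_i$, choose signs so that the four non-edges receive the four different pairs (row sign, column sign). Give $\gamma$ and $\lambda$ the sign $+$. Then (3) holds, and the halves of every split block have opposite signs.

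**Numbers.** We assign two numbers $\pi(h),\rho(h)$ to every row so that the following holds for each $\sigma$. Probes are ignored here.

(M) The rows of sign $\sigma$ have distinct $\pi$-values and distinct $\rho$-values. Their sets of neighbours of sign $\sigma$ increase weakly with $\pi$. Their sets of neighbours of sign $-\sigma$ increase weakly with $\rho$.

Fix $\sigma$ and omit it from the notation. A clause row or switch row $g$ of sign $\sigma$ has its *own range* $[a,b]$, namely the range of its clause block or of its window in $\Pi^\sigma$. Put $P=N(g)\setminus B_a$ and $Q=B_b\setminus N(g)$. By (R1) or by openness, all of $P$ has sign $\sigma$ or all of $Q$ has sign $-\sigma$. Say that $g$ has *type 1* if the former holds, and *type 2* otherwise. Assign numbers as follows.

| Row | $\pi$ | $\rho$ |
|---|---|---|
| boundary row $r_j$ | $j$ | $j$ |
| split row at position $j$, half of sign $\sigma$ | $j-\frac13$ | $j-\frac23$ |
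| split row at position $j$, half of sign $-\sigma$ | $j-\frac23$ | $j-\frac13$ |
| type 1, own range $[a,b]$ | $b-\frac12$ | $a-\frac14$ |
| type 2, own range $[a,b]$ | $b+\frac14$ | $a+\frac12$ |

The own ranges have disjoint interiors, so no $\pi$-value or $\rho$-value is repeated.

To check monotonicity, restrict all sets to columns of sign $\sigma$ when considering $\pi$, and to columns of sign $-\sigma$ when considering $\rho$. It suffices to check two statements:

- a row whose number is within $\frac13$ of an integer $j$ has the same restriction as $B_j$;
- a row whose number is $j-\frac12$ has a restriction between those of $B_{j-1}$ and $B_j$.

For boundary and split rows this is immediate.

A row of type 1 agrees with $B_a$ on columns of sign $-\sigma$. The elements of $Q\cap B_{b-1}$ are the $q_k$ with $k\ge1$, if there are any. They are opposite to the $p_k$, so they have sign $-\sigma$. On columns of sign $\sigma$, the row therefore lies between $B_{b-1}$ and $B_b$.

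Similarly, a row of type 2 agrees with $B_b$ on columns of sign $\sigma$. The elements of $P\setminus B_{a+1}$ have sign $\sigma$. On columns of sign $-\sigma$, the row therefore lies between $B_a$ and $B_{a+1}$.

Let $J$ be the larger of the numbers of blocks in the two partitions. Both partitions begin and end with variable blocks, so all numbers assigned so far lie in $[0,J]$.

In each $F_i$, the two rows of sign $\sigma$ have nested neighbourhoods among the columns of either sign, since just one non-edge has each pair of signs. For $F_0$, give these rows the numbers $-2,-1$ in order of inclusion, separately for $\pi$ and $\rho$. For $F_1$, use $J+1,J+2$ in the same way. Put $\pi(\gamma)=\rho(\gamma)=J+3$. Now (M) holds for all rows.

**Rays.** Let $C=J+4$. Draw a row $h$ of sign $\sigma$
$$\text{from }\ \sigma\cdot\big(C+\rho(h),\ C-\pi(h)\big)\ \text{ in direction }\ \sigma\cdot(-1,0).$$

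Let $v$ be a column of sign $\tau$ that is not a probe. By (M), there are thresholds $\pi(v),\rho(v)\in(-C,C)$ with the following properties. The neighbours of $v$ of sign $\tau$ are exactly the rows of that sign with $\pi(h)>\pi(v)$. Its neighbours of sign $-\tau$ are exactly the rows of that sign with $\rho(h)>\rho(v)$. Choose the thresholds generically and draw $v$
$$\text{from }\ \tau\cdot\big(-C-\rho(v),\ C-\pi(v)\big)\ \text{ in direction }\ \tau\cdot(0,-1).$$
These rays obey (2), so they have exactly the required intersections.

Draw a probe of $\Pi^\sigma$ with range $[a,b]$
$$\text{from }\ \sigma\cdot(C+a-\varepsilon,\ C-b-\varepsilon)\ \text{ in direction }\ \sigma\cdot(0,1).$$
Here $\varepsilon\in(0,\frac14)$ is chosen for each probe so that all vertical rays lie on different lines. The probe meets exactly the rows of sign $\sigma$ with $\pi\le b$ and $\rho\ge a$.

This gives the correct boundary and split rows, and excludes $\gamma$ and the rows of $F_0,F_1$. It remains to consider a clause or switch row $g$ of sign $\sigma$, with own range $[a',b']$. There are four cases.

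1. If $[a,b]=[a',b']$, the probe misses $g$, because $\rho(g)<a'$ or $\pi(g)>b'$.
2. If $b\le a'$, it misses $g$, because $\pi(g)\ge b'-\frac12>a'$.
3. If $a\ge b'$, it misses $g$, because $\rho(g)\le a'+\frac12<b'$.
4. Otherwise $g$ is a clause row and the probe belongs to its section. Sections begin and end with variable blocks, so $a\le a'-1$ and $b\ge b'+1$. The probe meets $g$.

All four outcomes agree with $G$. Thus $G$ is a 4-DORG if and only if the relay formula has a solution. With Lemma 4, this proves Theorem 1. ∎

## 3. Three directions

Let the vertical rays point up, and identify each with its endpoint, called a *point*. Rows have direction L (left) or R (right). In this section, the *range* of a row is its projection to the $x$-axis. A row is adjacent to the points that lie below it and in its range. An L-row and an R-row *overlap* if their ranges intersect. Their ranges then cover the $x$-axis.

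**Reduction to connected graphs.** A component that uses both L and R has a point adjacent to two overlapping rows. Every lower point meets one of these rows, so at most one component uses both directions. Conversely, a 2-DORG drawn with leftward and upward rays can be added far to the upper left of any representation.

Hence a graph is a 3-DORG exactly when all its components are 3-DORGs and at most one is not a 2-DORG. The latter condition can be tested by Fact A.

We may therefore assume that $G$ is connected and bipartite, with $n\ge2$ vertices. By trying both choices, we may also assume that the set $V$ of points and the set $H$ of rows are given. We will cut a representation into horizontal layers, each of which needs only polynomially many direction assignments to be tested.

### 3.1 Layers

For $W\subseteq V$, let $H(W)=\{h\in H:N(h)\subseteq W\}$. A *$W$-representation* is a representation of $G[W\cup H]$ in which every row outside $H(W)$ lies above all points. Call $W$ *good* if it has one. The empty set is good, and we must decide whether $V$ is good.

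For $W'\subsetneq W$, a *layer* for $(W',W)$ is a representation of $G[W\cup(H\setminus H(W'))]$ in which

- every row outside $H(W)$ lies above all points, and
- the points of $W'$ lie below all other points and all rows.

**Lemma 6.** If $W'$ is good and $(W',W)$ has a layer, then $W$ is good.

*Proof.* Take a $W'$-representation and a layer. In both, each set $N(h)\cap W'$ with $h\notin H(W')$ is a prefix or suffix of the left-to-right order on $W'$.

Call two points of $W'$ equivalent if they belong to the same such sets. The equivalence classes are intervals in both orders. Two classes are consecutive exactly when just one of the distinct bipartitions $\{W'\cap N(h),\,W'\setminus N(h)\}$ separates them. After a reflection, the classes therefore occur in the same order in both representations.

Equivalent points have the same neighbours in the layer, so we may permute them there until the two orders on $W'$ agree. Apply an increasing map to the $x$-axis of the $W'$-representation so that the $x$-coordinates agree as well.

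Delete the rows outside $H(W')$ from the $W'$-representation. Translate the rest below the layer, and use it in place of the layer's points $W'$. Rows of $H(W')$ meet no point of $W\setminus W'$, and the other rows keep their neighbours. The result is a $W$-representation. ∎

**Lemma 7.** Given directions for $H\setminus H(W')$, one can decide in polynomial time whether $(W',W)$ has a layer with these directions.

*Proof.* Enlarge the graph of the layer as follows.

- Add a point $z_L$ adjacent to the L-rows outside $H(W)$, and a point $z_R$ adjacent to the R-rows outside $H(W)$.
- Add an L-row and an R-row, each with neighbourhood $W$.
- If $W'\ne\emptyset$, add an L-row and an R-row, each with neighbourhood $W'$.

By Fact A, it suffices to show that the enlarged graph is representable with its directions exactly when a layer exists.

Given a layer, raise the rows outside $H(W)$ above everything else. Just below them put $z_L$ far to the left and $z_R$ far to the right. Put the two rows for $W$ just below these points, and the two rows for $W'$ just above $W'$.

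Conversely, suppose an L-row and an R-row have the same nonempty neighbourhood. They overlap, so this neighbourhood is exactly the set of points below the lower of the two. In a representation of the enlarged graph, $W'$ therefore lies below $W\setminus W'$, and $W$ lies below $z_L,z_R$. Each original row outside $H(W)$ lies above $z_L$ or $z_R$. Each row of $H(W)\setminus H(W')$ has a neighbour in $W\setminus W'$, so it lies above $W'$. Deleting the new vertices leaves a layer. ∎

### 3.2 Few layers suffice

Define
$$\mathcal W=\{\emptyset,V\}\cup\{N(h)\cup N(h'):h,h'\in H\}.$$
For $W'\subsetneq W$ and $p\in W\setminus W'$, divide the rows of a layer into
$$T=H\setminus H(W\setminus\{p\}),\qquad M=H(W\setminus\{p\})\setminus H(W').$$
Call the layer *$p$-simple* if

- the rows of $T$ lie above all points and all rows of $M$, and
- some vertical line $x=x_0$ has all L-rows of $M$ on its left and all R-rows of $M$ on its right.

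**Lemma 8.** If $W\ne\emptyset$ is good, there are a good set $W'\in\mathcal W$ with $W'\subsetneq W$, a point $p\in W\setminus W'$, and a $p$-simple layer for $(W',W)$.

*Proof.* Take a $W$-representation and let $p$ be its highest point. Each row of $T$ is outside $H(W)$ or is adjacent to $p$. It therefore lies above all points, and we may raise $T$ above all other rows.

If no two rows of $H(W\setminus\{p\})$ overlap, take $W'=\emptyset$.

Otherwise, choose an overlapping pair in $H(W\setminus\{p\})$ whose lower member is as high as possible. Subject to this, choose its upper member as low as possible. After a reflection, the lower member is an R-row $r$ and the upper member is an L-row $l$. Put $W'=N(l)\cup N(r)$. Then $W'\subseteq W\setminus\{p\}$.

Every point below $r$ belongs to $W'$. Hence every row of $M$ lies above $r$. By the choice of $r$, no two rows of $M$ overlap, which gives the line $x=x_0$.

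We claim that each $h\in T\cup M$ lies above every point $w\in W'$ in its range. Suppose instead that $w$ is above $h$. Then $h\in M$, so $w$ is above $r$ and must belong to $N(l)$. Thus the height of $h$ is between those of $r$ and $l$.

- If $h$ is an R-row, it overlaps $l$, since both ranges contain $w$. This contradicts the choice of $r$.
- If $h$ is an L-row, it does not overlap $r$, by the choice of $l$. Its range is then contained in that of $l$. Hence $N(h)\subseteq N(l)\subseteq W'$, contradicting $h\in M$.

By the claim, we can translate $W'$ and $H(W')$ together far downwards without changing any adjacency. Deleting $W\setminus W'$ now gives a $W'$-representation. Deleting $H(W')$ instead gives a $p$-simple layer. ∎

**Lemma 9.** Given $W',W,p$, one can compute in polynomial time at most $8n^2$ direction assignments with the following property. If a $p$-simple layer exists, then some layer uses one of these assignments.

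*Proof.* Consider a $p$-simple layer, with $x_0$ different from all point coordinates. Let $a$ be its leftmost point, and let $c$ be a point whose $x$-coordinate is closest to $x_0$.

A row of $T$ adjacent to $a$ is adjacent to a prefix of $W$, so it may be redrawn as an L-row. Every other row of $T$ is adjacent to a suffix, possibly empty, and may be redrawn as an R-row. Thus $a$ determines the directions on $T$.

Write $v\prec w$ if some L-row of $T$ meets $v$ but not $w$, or some R-row of $T$ meets $w$ but not $v$. This relation can be computed from $a$, and it implies $x_v<x_w$.

In the rest of the proof, a *component* is a component of $G[W\cup M]$ that contains a row. All rows of a component have the same direction. L-components lie left of $x_0$, and R-components lie right of it. Therefore a component with a point $v\prec c$ is an L-component, and one with a point $v\succ c$ is an R-component.

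Call the remaining components *central*. Each point of a central component has the same neighbours in $T$ as $c$.

An L-row that meets $W'$ meets the leftmost point of $W'$. So at most one L-component meets $W'$, and likewise at most one R-component does.

We claim that all central components disjoint from $W'$ can be given the same direction. Suppose that an L-component $K$ and an R-component $K'$ are both of this kind. Let $v$ be the leftmost point of $K$ and $h$ its highest row. Remove $K'$ and insert its mirror image, with all endpoints in a tiny box just above and to the left of $(x_v,y_h)$. We check the adjacencies.

- An old point met by a new row would be left of $v$ and below $h$. It would meet $h$, contrary to the choice of $v$.
- An old row of $M$ meeting a new point would be above $h$ and would meet $v$, contrary to the choice of $h$.
- A row of $T$ meets the new points exactly when it meets $v$. This is correct, because $K$ and $K'$ are central.

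The result is again a $p$-simple layer. Repeating the operation proves the claim.

The directions are now determined by $a$, $c$ and at most three bits. There is one bit for each central component meeting $W'$, and one for all other central components together. Enumerate these choices. Discard a choice if the rules conflict or if more than two central components meet $W'$. ∎

**Proof of Theorem 2.** Process the sets of $\mathcal W$ in order of increasing size, and mark $\emptyset$. For a nonempty set $W$, run the test of Lemma 7 for every marked $W'\subsetneq W$, every $p\in W\setminus W'$, and every assignment from Lemma 9. Mark $W$ if some test succeeds.

By Lemma 6, every marked set is good. By Lemmas 8 and 9 and induction, every good set in $\mathcal W$ is marked. Accept exactly when $V$ is marked. Since $|\mathcal W|=O(n^2)$, there are $O(n^7)$ tests, each on a graph with at most $n+6$ vertices. ∎

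## 4. Segments and rays

Regard the rays as the *points* of a hypergraph and the segments as its nonempty *edges*. Given a linear order of the points, the *span* of a set is the smallest interval containing it. A set $e$ *clears* a set $f$ if no point of $f\setminus e$ lies in the span of $e$. The order is *valid* if, of any two edges, one clears the other.

**Lemma 10.** The incidence graph has a SegRay representation with the points as rays if and only if there is a valid order.

*Proof.* In a representation with upward rays, a higher segment clears every lower one. So the left-to-right order is valid.

Conversely, take a valid order and write $e\to f$ if $e$ does not clear $f$. We show that this digraph is acyclic. A shortest directed cycle $e_1\to\dots\to e_k\to e_1$ would have $k\ge3$. Choose $w_i\in e_{i+1}\setminus e_i$ in the span of $e_i$, with indices modulo $k$.

The closed interval between $w_{i-1}$ and $w_i$ lies in the span of $e_i$. Suppose it contains some $w_j$ with $j\notin\{i-1,i\}$. If $w_j\in e_i$, then $e_j\to e_i$. Otherwise $e_i\to e_{j+1}$. Either arc gives a shorter cycle. But if $w_i$ is leftmost, one of $w_{i-1},w_{i+1}$ lies weakly between $w_i$ and the other. This is a contradiction.

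Give the edges distinct heights that increase along arcs, and draw each edge over its span. Start each ray just below the lowest edge containing its point, or above all edges if there is none. If $v\notin e$ lies in the span of $e$, every edge containing $v$ is higher than $e$. So the ray of $v$ misses $e$, as required. ∎

A *levelled hypergraph* assigns to each point a level in $\{1,\dots,t\}$. The level of an edge is the maximum level of its points. An order is *admissible* if

- (L1) each edge clears the set of all points of lower level, and
- (L2) of any two edges of equal level, one clears the other.

**Lemma 11.** Deciding whether an admissible order exists reduces in polynomial time to SegRay recognition.

*Proof.* Take two copies of the levelled hypergraph, on point sets $A_1,A_2$, and three new points $s_0,s_1,s_2$ of level $0$. Let $U_r$ be the set of all points of level at most $r$. Add the sets $U_r$ as edges, together with
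$$A_1\cup\{s_0\},\quad A_1\cup\{s_1\},\quad A_2\cup\{s_1\},\quad A_2\cup\{s_2\},\quad \{s_0,s_2\}.\tag{4}$$

Given an admissible order, use it on both copies and arrange the points as $s_0,A_1,s_1,A_2,s_2$. The first four edges of (4) are intervals. The fifth and the sets $U_r$ are nested. An original edge of level $r$ clears all subsets of $U_{r-1}$ and all edges of the other copy, and it is contained in $U_r$. Together with (L2), this shows that the order is valid.

Conversely, take a valid order, and let $a\in A_1$ and $a'\in A_2$. The edges (4) restrict to the 5-cycle $s_0\,a\,s_1\,a'\,s_2$. By validity, no two disjoint edges of this cycle interleave. If we close the order into a circle, the five points therefore appear in the order of the cycle. (This one-page argument is also used in [3].) In particular, $a$ and $a'$ are not both outside the span of $U_0$.

Hence one entire copy lies within that span. For an edge $e$ of level $r$ in this copy, $U_{r-1}$ does not clear $e$, so $e$ clears $U_{r-1}$. The order on this copy is admissible.

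It remains to force the points to be the rays. Add six points $a_1,a_2,a_3,b_3,b_2,b_1$ and the five edges $\{a_1,a_2,a_3\}$, $\{b_1,b_2,b_3\}$ and $\{a_i,b_i\}$ for $i=1,2,3$. Also add an edge containing all points. Appending the six points in the listed order preserves validity.

The incidence graph is now connected. It contains an induced 1-subdivision of $K_{2,3}$ whose original vertices are hyperedges. By Fact B, the hyperedges cannot be the rays. Lemma 10 completes the reduction. ∎

**Proof of Theorem 3.** We reduce 3-SAT to the existence of an admissible order. Take a formula with $M$ clauses in which every variable occurs. Number the literal occurrences $2,\dots,3M+1$, clause by clause, and put $t=3M+2$.

The points form groups $K_1,K_2,\dots$. There is first one group per variable, then one per clause. To *tie* two points $u,v$ of a group, add a new point $z$ of level $t$ to the group and add the edge $\{u,z,v\}$.

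*Variable groups.* A variable group has a *centre* of level $1$. It also has one point for each occurrence of the variable, whose level is the number of that occurrence. List the positive occurrences by decreasing level, then the centre, then the negative occurrences by increasing level. Tie consecutive points of this list.

*Clause groups.* Let $p_1,p_2,p_3$ be the occurrence points of a clause, with levels $r_1<r_2<r_3$. The clause group has a point $a$ of level $1$, points $q_i$ of level $r_i$ for $i=1,2,3$, and points $w,b$ of level $r_2$. Tie $a$ to $q_1$, $q_1$ to $w$, and $b$ to $q_3$.

Let $B_i$ consist of all points of level less than $r_i$ in the groups from that of $p_i$ to that of the clause, inclusive. Add $w$ to $B_2$. Create the edges
$$e=\{a,q_1,q_2\},\qquad e'=\{a,q_1,w,b\},\qquad f_i=B_i\cup\{p_i\},\qquad f_i'=B_i\cup\{q_i\}.$$

Finally add all sets $K_j$ and $K_j\cup K_{j+1}$ as edges. They have level $t$, since every group contains a tie.

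*An admissible order gives a satisfying assignment.* Ignore the points of level $t$. By (L1), tied points are adjacent, and the groups are intervals occurring in their given order or its reverse. Assume the given order. Each variable group appears in its listed order or the reverse. Make the variable true in the first case and false in the second.

If the literal of $p_i$ is false, then $p_i$ lies between the centre of its group and $a$. Both belong to $B_i$, so $f_i'$ does not clear $f_i$. By (L2), $f_i$ clears $f_i'$. Therefore $q_i$ lies to the right of all of $B_i$.

If all three literals of a clause were false, this conclusion and the ties would force the order
$$a,\ q_1,\ w,\ q_2,\ b,\ q_3 .$$
Here neither of $e,e'$ clears the other, contradicting (L2).

*A satisfying assignment gives an admissible order.* Arrange the groups in their given order, and order each variable group according to its value. For each clause, choose a true literal, say the $i$-th, and order the clause group as follows.

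| $i$ | Order |
|---|---|
| 1 | $w,\ q_1,\ a,\ q_2,\ b,\ q_3$ |
| 2 | $q_2,\ a,\ q_1,\ w,\ b,\ q_3$ |
| 3 | $q_3,\ b,\ a,\ q_1,\ w,\ q_2$ |

Insert each point of level $t$ between the two points it ties. All edges of level $t$ are then intervals, and we may ignore level $t$ from now on. Every other edge contains all lower-level points of the groups it spans, so (L1) holds.

For (L2), the point $p_i$ is left of $B_i$, so $f_i'$ clears $f_i$. For $j\ne i$, the point $q_j$ is right of $B_j$, so $f_j$ clears $f_j'$. The remaining pairs have level $r_2$ and involve $e$ or $e'$.

- If $i=1$, then $e$ is an interval. Both $f_2$ and $f_2'$ clear $e'$, because $b$ lies to their right.
- If $i=2$, then both $e$ and $e'$ are intervals.
- If $i=3$, then $e'$ is an interval and $f_2'\supseteq e$. Also $f_2$ clears $e$, because $q_2$ lies to its right.

The order is admissible, and Lemma 11 completes the proof. ∎
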